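\documentclass[12pt]{article}
\usepackage{jheppub,amsmath,amssymb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Li}{Li}
\def\ket#1{\langle #1 \rangle}
\def\x{\mathcal{X}}
\def\fa{f_{A_3}^{+-}}
\def\fA{f_{A_5}^{--}}
\def\Rn{R^{(2)}_n}
\def\pdfeq#1{\texorpdfstring{$#1$}{a}}

\title{Triples of Flags and the Subalgebra Constructibility of the Two-Loop Remainder Function at All Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The nonclassical part of the two-loop MHV remainder function of planar ${\cal N}=4$ supersymmetric Yang-Mills theory is known to decompose over $A_5$ subalgebras of $\Gr(4,n)$ for $n=7,8$, and into copies of the $A_3$ function $\fa$ for $n\le 9$. We establish both decompositions for every $n$, with explicit coefficients. The $A_3$ subalgebras are labelled by triples of flags of the momentum twistor polygon, and they enter with alternating signs. A second grouping of the same terms gives a decomposition over $D_4$ subalgebras, in which triality is not imposed. Our derivation also extends the cobracket formula conjectured by Golden and Spradlin from $n\le 13$, where it has been checked, to all $n$. Finally, we show that the $A_3$ decomposition is not unique for $n\ge 12$, even among dihedrally symmetric sums that involve only the letters of the remainder function.}

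\begin{document}
\maketitle

\section{Introduction}

The two-loop MHV amplitudes of planar ${\cal N}=4$ supersymmetric Yang-Mills theory are a natural place to test the role of cluster algebras in perturbation theory, because the symbol of their remainder function $\Rn$ is available for any number of particles~\cite{CH}. Its letters are cluster coordinates on $\Gr(4,n)$~\cite{GGSVV}. Its nonclassical part, measured by the component $\delta_{2,2}$ of the Lie cobracket, was found in~\cite{GPSV} to be assembled from fixed functions on $A_2$ and $A_3$ subalgebras, with explicit coefficients given for $n=7$.

Golden and McLeod showed that larger subalgebras also organize the seven-particle amplitude~\cite{GM1}. They decomposed its nonclassical part over the $D_5$, $A_5$ and $A_4$ subalgebras of $\Gr(4,7)$, and found that the $A_5$ function can be built from a second $A_3$ function, $\fa$. They later obtained an $A_5$ decomposition for $n=8$ and unique $\fa$ decompositions for $n=8,9$, and suggested that unique $\fa$ decompositions exist for all $n$~\cite{GM2}. These results come from fitting an ansatz at each multiplicity. Separately, Golden and Spradlin conjectured a closed formula for $\delta_{2,2}(\Rn)$ and checked it through $n=13$~\cite{GS}.

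In this paper we treat all multiplicities at once. The momentum twistor polygon carries a cyclic sequence of $2n$ flags, each made of a point, a line and a plane. Any three flags at least four steps apart determine an $A_3$ subalgebra of $\Gr(4,n)$. We will show that, for every $n\geq 6$,
\begin{align}
\Rn &= \frac{1}{40}\sum_{1\le p<q<r\le 2n}(-1)^{p+q+r}\,\fa(p,q,r)+\dots \label{eq:mainA3}\\
&= -\frac{1}{20}\sum_{1\le i<j<k\le n}\ \sum_{q=2j}^{2j+1}\ \sum_{r=2k}^{2k+1}(-1)^{q+r}\,\fA(2i,2i+1,q,r)+\dots . \label{eq:mainA5}
\end{align}
Here $\fa$ and $\fA$ are the functions of~\cite{GM1}, the dots stand for classical polylogarithms, and $\Rn$ is normalized as in~\cite{GS}. The first sum runs over the triples just described. In the second, $i,j,k$ are pairwise nonadjacent mod $n$, and each nonzero term lives on an $A_5$ subalgebra. We also obtain a decomposition over $D_4$ subalgebras and the Golden--Spradlin formula for all $n$. The existence part of the suggestion in~\cite{GM2} is thus correct, but we will see that uniqueness fails for $n\ge 12$.

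The derivation has two parts. The first is algebraic, and shows that the cobracket of the sum in~\eqref{eq:mainA3} equals the Golden--Spradlin expression for every $n$. The second is an induction that identifies this expression with $\delta_{2,2}(\Rn)$. Its base is the published check for $n\le13$, which we use without repeating it. Its inductive step uses two standard physical facts: $\Rn$ is computed by a null polygonal Wilson loop~\cite{AM,DKS,BHT,ABHKST}, and it reduces to $R^{(2)}_{n-1}$ in collinear limits~\cite{Bern,ABHKST}.

Several of our ingredients have precedents. Type $A$ configurations on the transversals of three twistor lines occur in the Schubert analysis of symbol alphabets~\cite{Yang,HJLY}. The algebras $D_4$, $D_5$ and $D_6$ have been associated with hexagon kinematics with massive corners~\cite{HLY}. Cluster coordinates for flags and for punctured polygons are due to Fock and Goncharov~\cite{FG}, and collinear limits have been used to reach arbitrary multiplicity in two-dimensional kinematics~\cite{GHK}.

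Section~\ref{sec:polygons} recalls the cluster polylogarithms we need and simplifies the cobracket of $\fa$. Section~\ref{sec:flags} constructs the subalgebras. Section~\ref{sec:cobracket} derives~\eqref{eq:mainA3}, and section~\ref{sec:construct} draws the consequences for subalgebra constructibility. One collinear limit is worked out in appendix~\ref{app:collinear}.

\section{Polygons and Cluster Polylogarithms}\label{sec:polygons}

\subsection{Cross Ratios and the Cobracket}

We write $\{x\}_2\in\text{B}_2$ for $-\Li_2(-x)$ modulo products and constants, and work with rational coefficients. The operator $\delta_{2,2}$ maps weight-four polylogarithms to $\Lambda^2\text{B}_2$. It annihilates products, and any function in its kernel can be written in terms of classical polylogarithms~\cite{Gangl,GR}. Equations~\eqref{eq:mainA3} and~\eqref{eq:mainA5} are therefore identities in $\Lambda^2\text{B}_2$.

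For four points on a projective line, with two-brackets $(12)$ and so on, we define
\begin{equation}
\chi(1,2,3,4)=\frac{(12)(34)}{(14)(23)},\qquad [1,2,3,4]=\{\chi(1,2,3,4)\}_2 .
\end{equation}
The square bracket is totally antisymmetric, and we set it to zero when two entries coincide. The five-term identity says that the alternating sum of the five brackets obtained by omitting one of five points is zero. It remains true for coincident points.

Let $D_x$ denote the change of a quantity when $x$ is replaced by $x'$. The five-term identities for $(s,t,x,x',y)$ and $(t,x,x',y,y')$ read
\begin{align*}
D_x[s,t,x,y]&=[s,x,x',y]-[t,x,x',y]-[s,t,x,x'],\\
D_y[t,x,x',y]&=[x,x',y,y']-D_x[t,x,y,y'].
\end{align*}
Combining them gives
\begin{equation}\label{eq:DD}
-D_xD_y[s,t,x,y]=D_y[x,x',y,s]+D_x[y,y',x,t]+[x,x',y,y'] .
\end{equation}

By a subalgebra we mean the cluster algebra generated by a full subquiver of an $\x$-coordinate seed. An $m$-gon whose vertices are points of a projective line carries an $A_{m-3}$ cluster algebra, in which the diagonal $13$ of a quadrilateral $1234$ has $\x$-coordinate $\chi(1,2,3,4)$. Each subpolygon gives a subalgebra.

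\subsection{The \pdfeq{A_2}, \pdfeq{A_3} and \pdfeq{A_5} Functions}

On a pentagon, the five coordinates $\x_i$ of~\cite{GM1} have
\begin{equation*}
\big(\{\x_1\}_2,\dots,\{\x_5\}_2\big)=\big(-[1234],\,[1345],\,[1235],\,-[2345],\,-[1245]\big).
\end{equation*}
The function $f_{A_2}$ defined there is invariant under rotations of the pentagon, is odd under reflections, and satisfies
\begin{equation}\label{eq:A2}
\begin{split}
\delta_{2,2}(f_{A_2})&=-2\sum_{i=1}^5\Big(\{\x_{i-1}\}_2\wedge\{\x_{i+1}\}_2+3\{\x_i\}_2\wedge\{\x_{i+1}\}_2\Big)\\
&=-10\sum_{i<j}\{\x_i\}_2\wedge\{\x_j\}_2 .
\end{split}
\end{equation}
To check the second line, note that it is cyclically invariant because $\sum_i\{\x_i\}_2=0$, and average it over rotations.

The function $\fa$ of a hexagon is the sum of $f_{A_2}$ over its six pentagons. It is again invariant under rotations and odd under reflections. A hexagon inside an octagon may be specified by three of the four diameters $d_m=\{m,m+4\}$, and we set
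\begin{equation}\label{eq:A5def}
\fA(d_1,d_2,d_3,d_4)=\frac12\sum_{m=1}^4(-1)^{m-1}\fa(\text{omit }d_m).
\end{equation}
This is the member $c_1=-\frac12$ of the family of $A_5$ functions in~\cite{GM1}, called $f^{--}_{A_3\subset A_5}$ there. Indeed, the seed $x_2\to x_3(1+x_4)\to x_4x_5/(1+x_4)$ used in that paper is the hexagon that omits $d_2$, and its signed dihedral orbit covers each term of~\eqref{eq:A5def} four times.

\subsection{The Cobracket of \pdfeq{\fa}}

The cobracket of $\fa$ can be written using only elements that are invariant under the half-turn of the hexagon. With vertex labels taken mod 6, let
\begin{equation}\label{eq:vw}
\begin{split}
v_m&=[m+1,m+2,m+4,m+5],\\
w_m&=[m,m+1,m+2,m+3]+[m+3,m+4,m+5,m].
\end{split}
\end{equation}
These depend only on $m$ mod 3. We also define
\begin{equation*}
\Lambda(v)=\sum_{m=1}^3v_m\wedge v_{m+1},\qquad \Lambda(v,w)=\sum_{m=1}^3\big(v_m\wedge w_{m+1}+w_m\wedge v_{m+1}\big).
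\end{equation*}
We claim that
\begin{gather}
S\equiv\sum_{m=1}^3(v_m+w_m)=0, \label{eq:sumrule}\\
\delta_{2,2}(\fa)=\frac{20}{3}\,\Phi,\qquad \Phi\equiv\Lambda(v)+\Lambda(w)-2\Lambda(v,w). \label{eq:Phi}
\end{gather}

To see this, put $\xi_m=[m+2,m+3,m+4,m+5]$ and $\eta_m=[m,m+2,m+3,m+4]$. For the pentagon that omits $m$, the five elements $-\{\x_i\}_2$ are $(\xi_{m-1},-\eta_{m+1},\eta_{m-1},\xi_m,v_m)$. Its five-term identity is
\begin{equation*}
\eta_{m+1}-\eta_{m-1}=s_m\equiv\xi_{m-1}+\xi_m+v_m ,
\end{equation*}
and summing this over even $m$ gives~\eqref{eq:sumrule}. The same identity reduces the sum over $i<j$ in~\eqref{eq:A2} to $\eta_{m-1}\wedge\eta_{m+1}-\xi_{m-1}\wedge\xi_m+v_m\wedge(\xi_{m-1}-\xi_m)$. Hence
\begin{equation*}
-\tfrac1{10}\,\delta_{2,2}(\fa)=s_6\wedge s_2+s_3\wedge s_5-\sum_{m=1}^6\xi_{m-1}\wedge\xi_m+\Lambda(v,w).
\end{equation*}
Now write $\xi_m=\frac12(w_{m-1}+o_m)$, where $o_{m+3}=-o_m$. Terms linear in $o$ cancel by the half-turn symmetry. The terms quadratic in $o$ also cancel, since they equal $\frac12(o_1\wedge o_2+o_1\wedge o_3+o_2\wedge o_3)$ both in $s_6\wedge s_2+s_3\wedge s_5$ and in the sum over $m$. The even parts of $s_1,s_2,s_3$ add up to zero, and equal $v_m-\frac12w_m$ up to a common shift. What remains is therefore
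\begin{equation*}
-\tfrac23\Lambda\big(v-\tfrac12w\big)-\tfrac12\Lambda(w)+\Lambda(v,w)=-\tfrac23\Phi ,
\end{equation*}
which proves~\eqref{eq:Phi}.

\section{Flags and Subalgebras of \pdfeq{\Gr(4,n)}}\label{sec:flags}

\subsection{The Flags of the Twistor Polygon}

Let $Z_1,\dots,Z_n$ be generic momentum twistors. We refer to $Z_a$ as corner $a$, and write $L_i=(Z_iZ_{i+1})$ for the lines and $\bar a=(Z_{a-1}Z_aZ_{a+1})$ for the planes of the polygon. Its flags, labelled mod $2n$, are
\begin{equation}
F_{2a-1}=(Z_a,L_{a-1},\bar a),\qquad F_{2a}=(Z_a,L_a,\bar a).
\end{equation}
Two flags are at cyclic distance at least four exactly when their lines are skew and their corners are neither equal nor adjacent. We call a triple \emph{separated} if this holds for all three pairs.

We will recognize subalgebras using the following facts from~\cite{Scott,OPS}. Two four-element sets $I,J$ are weakly separated if a chord of the circle separates $I\setminus J$ from $J\setminus I$. Any collection of pairwise weakly separated Pl\"ucker coordinates is contained in a cluster of Pl\"ucker coordinates. Suppose this cluster contains $\ket{Kac}$, $\ket{Kab}$, $\ket{Kbc}$, $\ket{Kcd}$ and $\ket{Kad}$, where $K$ is a pair of indices and $a,b,c,d$ are cyclically ordered. Then mutation on $\ket{Kac}$ is a square move, with $\x$-coordinate
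\begin{equation}\label{eq:square}
\frac{\ket{Kab}\ket{Kcd}}{\ket{Kad}\ket{Kbc}} .
\end{equation}
This fixes our convention for the overall direction of arrows. The opposite convention reverses all the polygons below.

\subsection{Three Lines and Subalgebras of Type \pdfeq{A}}\label{sec:typeA}

Take pairwise skew lines $L_i,L_j,L_k$ in cyclic order. Their common transversals form a projective line. It can be parametrized by the points of any one of the three lines, or by the planes through any one of them. For a corner $a$ on one of the lines, we also write $a$ for the transversal through $Z_a$, and $\bar a$ for the transversal in the plane $\bar a$. Consider the polygon
\begin{equation}\label{eq:dodecagon}
\big(i,\ i{+}1,\ \bar j,\ \overline{j{+}1},\ k,\ k{+}1,\ \bar i,\ \overline{i{+}1},\ j,\ j{+}1,\ \bar k,\ \overline{k{+}1}\big).
\end{equation}
If $j=i+2$ then $i{+}1=\bar j$ and $\overline{i{+}1}=j$, and we identify these vertices. The same applies to the other two gaps. The resulting polygon has 12, 10, 8 or 6 vertices. We now show that it defines an $A_9$, $A_7$, $A_5$ or $A_3$ subalgebra of $\Gr(4,n)$.

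Cutting out the triangle $(i,k,j)$ leaves three pieces. The vertices of the first piece, viewed as planes through $L_j$, are the planes that contain $Z_i$, $Z_{i+1}$, $Z_{j-1}$, $Z_{j+2}$ and $Z_k$. Triangulate this piece by the chords from $k$, and label the side or diagonal that joins the planes of $Z_x$ and $Z_y$ by $\ket{x\,y\,j\,j{+}1}$. Do the same for the other two pieces, cycling $i\to j\to k\to i$.

Labels from one piece are weakly separated because they come from noncrossing chords. If $I$ belongs to the piece of $L_j$ and $J$ to that of $L_k$, then
\begin{equation*}
I\setminus J\subset\{i,i{+}1,j{-}1,j,j{+}1,j{+}2\}\setminus\{k\},\quad
J\setminus I\subset\{k{-}1,k,k{+}1,k{+}2,i\}\setminus\{j{+}1\}.
\end{equation*}
These sets lie on arcs that share at most their endpoints. All the labels thus belong to one cluster, and they are distinct.

Each diagonal inside the first piece admits a square move with $K=\{j,j+1\}$, for which~\eqref{eq:square} is the cross ratio of the surrounding quadrilateral. The diagonal $ik$ admits a square move with $K=\{j,k\}$, and its $\x$-coordinate is
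\begin{equation*}
\frac{\ket{j\,k\,i\,i{+}1}\ket{j\,k\,j{+}1\,k{+}1}}{\ket{j\,k\,i\,k{+}1}\ket{j\,k\,i{+}1\,j{+}1}}=\chi(i,i{+}1,k,j).
\end{equation*}
The equality holds because the planes $(L_jZ_k)$ and $(L_kZ_j)$ cut $L_i$ where the transversals $k$ and $j$ do. The remaining diagonals follow by cycling. The exponents in these $\x$-coordinates are the entries of the exchange matrix, so the diagonals span the quiver of the triangulation. This proves the claim.

Each of the six flags on the three lines corresponds to a diameter $\{a,\bar a\}$ of~\eqref{eq:dodecagon}. Flags on different lines give the same diameter exactly when they are at distance three. A separated triple $p<q<r$ with corners $a,b,c$ therefore defines the hexagon
\begin{equation}\label{eq:hexagon}
(a,\bar b,c,\bar a,b,\bar c),
\end{equation}
and $\fa(p,q,r)$ denotes the $A_3$ function of this subalgebra.

The letters of these subalgebras are easy to list. A cross ratio can vanish or diverge only where two of the three lines meet or two transversals coincide. For $a$ on $L_i$ and $b$ on $L_j$, the pairs $(a,b)$, $(a,\bar b)$, $(\bar a,\bar b)$ and $(a,\bar a)$ coincide at the zeros of
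\begin{equation}\label{eq:letters}
\ket{a\,b\,k\,k{+}1},\quad \ket{a\,\bar b},\quad \ket{k\,k{+}1\,\bar a\cap\bar b},\quad \ket{a\,(a{-}1\,a{+}1)(j\,j{+}1)(k\,k{+}1)},
\end{equation}
in the notation of~\cite{GS}, and $(\bar i,\overline{i{+}1})$ gives a frozen coordinate. All of these factor into letters of $\Rn$, as listed in~\cite{GS}. Other letters can come only from the pairs $(i,\overline{i{+}1})$ and $(i{+}1,\bar i)$ and their analogues for $j$ and $k$.

\subsection{Three Corners and Subalgebras of Type \pdfeq{D}}\label{sec:typeD}

Let $\Pi_a$ be the pencil of lines through $Z_a$ in the plane $\bar a$. For distinct nonadjacent corners $a,b$ we identify $\Pi_a$ with $\Pi_b$ by pairing lines that meet. Equivalently, both are identified with the pencil of planes through $(Z_aZ_b)$.

Three pairwise nonadjacent corners give a cycle of identifications $\Pi_a\simeq\Pi_b\simeq\Pi_c\simeq\Pi_a$, which preserves the member lying in the plane $\Sigma=(Z_aZ_bZ_c)$. This is the data of a once-punctured polygon in the sense of~\cite{FG}. The puncture carries $\Sigma$, and the vertices carry the lines $L_{a-1},L_a,L_{b-1},L_b,L_{c-1},L_c$ of the six flags at these corners. Two flags at distance three give the same vertex, so there are $m=6$, $5$, $4$ or $3$ vertices.

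This punctured polygon defines a $D_m$ subalgebra of $\Gr(4,n)$, where $D_3=A_3$. To see this, triangulate the polygon of indices $(c,a{-}1,a{+}1,b{-}1,b{+}1)$ by the chords from $c$, label each side and diagonal $xy$ by $\ket{abxy}$, and add the labels obtained by cycling $a\to b\to c\to a$. For $I$ in the family of $ab$ and $J$ in the family of $bc$, we have
\begin{equation*}
I\setminus J\subset\{a{-}1,a,a{+}1,b{-}1,b{+}1\},\qquad J\setminus I\subset\{b{-}1,b{+}1,c{-}1,c,c{+}1\}.
\end{equation*}
These could interlace only if $b+1\in I\setminus J$ and $b-1\in J\setminus I$. In that case $I$ and $J$ both contain $a,b,c$ and differ in a single index. So the labels lie in one cluster. Each $\ket{abcx}$ admits a square move, and~\eqref{eq:square} is the cross ratio of $\Sigma$ with three consecutive vertices. These nodes form an oriented $m$-cycle, which is the seed of the punctured polygon triangulated by its radii.

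Mutating on a radius cuts off its vertex, so any three or four vertices span an $A_3$ or $D_4$ subalgebra. For a separated triple of flags, this $A_3$ is the same as~\eqref{eq:hexagon}. Indeed, both seeds consist of fixed rational functions of the three flags, and for $n=6$ both are seeds of the full algebra $\Gr(4,6)$. That case suffices, because three generic flags are always $F_2,F_6,F_{10}$ of some twistor hexagon. Its other three corners are found by intersecting the line of each flag with the plane of the next.

\section{The Cobracket of \pdfeq{\Rn}}\label{sec:cobracket}

Let $T_n$ be the result of applying $\delta_{2,2}$ to the right side of~\eqref{eq:mainA3}. By~\eqref{eq:Phi},
\begin{equation}\label{eq:T}
T_n=\frac16\sum_{p<q<r}(-1)^{p+q+r}\,\Phi(p,q,r).
\end{equation}
We first show that $T_n$ equals the Golden--Spradlin expression $G_n$, and then that it equals $\delta_{2,2}(\Rn)$.

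\subsection{The Golden--Spradlin Formula}

Define cross ratios by
\begin{equation*}
1+v_{ijk}=\frac{\ket{L_iL_j}\ket{L_{i+1}L_k}}{\ket{L_iL_k}\ket{L_{i+1}L_j}},\quad
1+z^-_{ijk}=\frac{\ket{\bar i\,j}\ket{\overline{i{+}1}\,k}}{\ket{\bar i\,k}\ket{\overline{i{+}1}\,j}},\quad
1+z^+_{ijk}=\frac{\ket{i\,\bar j}\ket{i{+}1\,\bar k}}{\ket{i\,\bar k}\ket{i{+}1\,\bar j}},
\end{equation*}
and let $v_{ij}=v_{i,j,j+1}$ and $z_{ij}=z^-_{i,j,j+1}$. Equation (13) of~\cite{GS} is
\begin{align}
G_n=\sum_{1<i<j<n}\Big[&\{v_{1ij}\}_2\wedge\Big(\{z^-_{ij2}\}_2-\{z^-_{i,j+1,2}\}_2+\{z^-_{j,2,i+1}\}_2-\{z^-_{j2i}\}_2-\{z_{ij}\}_2\Big)\nonumber\\
&-\{v_{1i}\}_2\wedge\Big(\{z^-_{j,2,i+1}\}_2+\sum_{k=j+1}^{n+1}\{z_{jk}\}_2\Big)\Big]+\text{cyclic}+\text{conjugate}, \label{eq:GS}
\end{align}
where conjugation exchanges $z^-$ and $z^+$, and degenerate terms are omitted. It was checked there against the symbol of~\cite{CH} that $G_n=\delta_{2,2}(\Rn)$ for $n\le13$.

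To translate this formula into our language we need three kinds of projection.
\begin{itemize}
\item $\pi_a(k)$ is the member of $\Pi_a$ that meets $L_k$. For $k=a-1,a$ it is $L_k$ itself.
\item $\alpha_j(a)$ is the plane $(L_jZ_a)$. For $a=j,j+1$ it is $\bar a$.
\item $\beta_j(a)$ is the point $L_j\cap\bar a$. For $a=j,j+1$ it is $Z_a$.
\end{itemize}
They satisfy
\begin{equation}\label{eq:near}
\pi_a(a{-}2)=\pi_a(a{-}1),\quad \pi_a(a{+}1)=\pi_a(a),\quad \alpha_j(j{-}1)=\alpha_j(j),\quad \alpha_j(j{+}2)=\alpha_j(j{+}1),
\end{equation}
and the last two relations also hold for $\beta$. For skew lines $L_j,L_k$ we identify the planes through $L_j$ with the points of $L_k$. Under this identification and that of $\Pi_b$ with $\Pi_c$,
\begin{equation}\label{eq:ident}
\begin{aligned}
\pi_b(i)&=\pi_c(i)&&\text{for } i\in\{b{-}1,b,c{-}1,c\},\\
\alpha_j(a)&=\beta_k(a)&&\text{for } a\in\{j,j{+}1,k,k{+}1\}.
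\end{aligned}
\end{equation}
Since $1+\chi(0,\infty,x,y)=x/y$, the building blocks of~\eqref{eq:GS} are
\begin{align*}
\nu_a(j,k)&\equiv[\pi_a(a{-}1),\pi_a(a),\pi_a(j),\pi_a(k)]=\{v_{a-1,j,k}\}_2,\\
\zeta_j(a,b)&\equiv[\alpha_j(j),\alpha_j(j{+}1),\alpha_j(a),\alpha_j(b)]+(\alpha\to\beta)=\{z^-_{jab}\}_2+\{z^+_{jab}\}_2 .
\end{align*}
The first line of~\eqref{eq:GS}, with its images, is then $\sum_a\sum_{a\le j<k<a+n}\nu_a(j,k)\wedge C_a(j,k)$, where
\begin{equation}\label{eq:C}
C_a(j,k)=\zeta_j(k,a)-\zeta_j(k{+}1,a)+\zeta_k(j,a)-\zeta_k(j{+}1,a)-\zeta_j(k,k{+}1).
\end{equation}
The first four terms telescope when summed, so that
\begin{equation*}
\sum_{b\le j<k<a+n}C_a(j,k)=-\sum_{b\le j<a+n}\zeta_j(a,b)-\sum_{b\le j<k<a+n}\zeta_j(k,k{+}1).
\end{equation*}
This is the coefficient of $\nu_a(b-1,b)$ in the second line of~\eqref{eq:GS}. Therefore
\begin{equation}\label{eq:G}
G_n=\sum_{a=1}^n\ \sum_{a\le j<k<a+n}M_a(j,k)\wedge C_a(j,k),\qquad M_a(j,k)=\nu_a(j,k)+\sum_{a<b\le j}\nu_a(b{-}1,b).
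\end{equation}
We will also need the counterpart of $M_a$ for a line,
\begin{equation*}
\widetilde M_j(a,b)=\zeta_j(a,b)+\sum_{j<k<a}\zeta_j(k,k{+}1),\qquad j<a\le b\le j+n .
\end{equation*}
The arguments of $M$ and $\widetilde M$ are always read in cyclic order, starting from the subscript.

It is convenient to treat corners and lines together. A \emph{step} $e$ goes from a flag $e^-$ to the next flag $e^+$. The corner step $a$ goes from $2a-1$ to $2a$, and the line step $j$ goes from $2j$ to $2j+1$. We write $D_e$ for the difference across $e$. For a corner step, let $g_e(q,r)$ be $\nu_a$ evaluated on the lines of $q$ and $r$. For a line step, let it be $\zeta_j$ evaluated on their corners. Then $g_e$ is antisymmetric and $g_e(e^\pm,r)=0$. The quantity $g_{ef}\equiv g_e(f^-,f^+)$ vanishes for steps of different types. Both $M_a$ and $\widetilde M_j$ now take the form
\begin{equation}\label{eq:Me}
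M_e(q,r)=g_e(q,r)+\sum_{f\text{ between }e^+\text{ and }q}g_{ef},\qquad e^+\le q\le r\le e^-+2n .
\end{equation}

\subsection{Relations Between Neighboring Triples}

Let the flags $p,q,r$ have corners $a,b,c$ and lines $i,j,k$. On the hexagon~\eqref{eq:hexagon}, the elements~\eqref{eq:vw} are $v_1=[\bar b,\bar c,c,b]$ and $w_1=[a,\bar a,\bar b,c]+[\bar a,a,b,\bar c]$. The others are obtained by cycling $p,q,r$. We evaluate $v_1$ on the points of $L_i$ and project from the line $(Z_bZ_c)$. We evaluate the two terms of $w_1$ on $L_k$ and $L_j$. This gives
\begin{equation}\label{eq:vwext}
\begin{split}
v_1&=[\pi_b(i),\pi_c(i),\pi_b(j),\pi_c(k)],\\
w_1&=[\alpha_j(a),\beta_k(a),\alpha_j(b),\beta_k(c)]+(\alpha\leftrightarrow\beta).
\end{split}
\end{equation}
We use these formulas to define $v_m$ and $w_m$ for \emph{all} triples. We set $v_1=0$ if $b$ and $c$ are equal or adjacent, and $w_1=0$ if $L_j$ and $L_k$ are not skew. Both elements are symmetric in $q$ and $r$. They have three further properties.

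First, $v_1$ depends on $p$ only through its line, and $w_1$ only through its corner. Moreover, all $v_m$ vanish if two of the lines are not skew. Indeed, if $L_j$ meets $L_k$, the last two entries of $v_1$ agree. If $L_i$ meets $L_j$, the first entry agrees with the second by~\eqref{eq:ident} or with the third by~\eqref{eq:near}. In the same way, all $w_m$ vanish if two of the corners are equal or adjacent. In particular, all six elements vanish when two flags are within distance two of each other.

Second, the sum rule $S=0$ holds for every triple, and $\Phi=0$ unless the triple is separated. There are two cases left to check.
\begin{itemize}
\item The lines are pairwise skew, but two corners, say $b$ and $c$, are adjacent. Then~\eqref{eq:vwext} still agrees with~\eqref{eq:vw} on the degenerate hexagon, so $S=0$. All $w_m$ and $v_1$ vanish. Hence $v_2=-v_3$ and $\Phi=0$.
\item No two corners are equal or adjacent, but two lines meet, say with $q=2b$ and $r=2b+3$. Then all $v_m$ and $w_1$ vanish, and $L_i$ is skew to the other two lines. Equations~\eqref{eq:near} and~\eqref{eq:ident} give
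\begin{equation*}
w_2=[\alpha_i(b),\alpha_i(b{+}1),\alpha_i(a),\alpha_i(b{+}2)]+(\alpha\to\beta),
\end{equation*}
and $w_3$ is the same with $b$ and $b+2$ exchanged. Hence $w_2=-w_3$, and $S$ and $\Phi$ vanish.
\end{itemize}
The sum in~\eqref{eq:T} can thus be extended over all triples.

Third, let $p$ move across a step $e$ and $q$ across a later step $f$. Then
\begin{equation}\label{eq:key}
D_fM_e(\cdot,r)-D_eM_f(r,\cdot)=
\begin{cases}
-D_eD_f\,v_3 & \text{for two corner steps},\\
-D_eD_f\,w_3 & \text{for two line steps},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
By~\eqref{eq:Me}, the left side is $D_fg_e(\cdot,r)+D_eg_f(\cdot,r)+g_{ef}$. Each of these terms vanishes for steps of different types. For adjacent corners or adjacent lines, both sides are zero. In all other cases~\eqref{eq:key} is the identity~\eqref{eq:DD}, applied to each bracket in~\eqref{eq:vwext} and simplified with~\eqref{eq:ident}. Comparing with~\eqref{eq:C}, we find in particular that
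\begin{equation}\label{eq:CDD}
C_a(j,k)=D_jD_k\,w_1=D_j\widetilde M_k(a,\cdot)-D_k\widetilde M_j(\cdot,a).
\end{equation}

\subsection{Summing over Flags}

We begin by writing $2\Phi=\sum_m(v_m\wedge V_m+w_m\wedge W_m)$, where
\begin{equation*}
V_1=v_2-v_3-2w_2+2w_3,\qquad W_1=w_2-w_3-2v_2+2v_3,
\end{equation*}
and the rest follow cyclically. Because $S=0$, we may add a common element $\lambda\in\text{B}_2$ to all the $V_m$ and $W_m$. We will choose $\lambda(p,q,r)$ to be invariant under cycling its arguments and to satisfy, when $p$ moves across $e$,
\begin{equation}\label{eq:lambda}
\begin{aligned}
D_e(W_1+\lambda)&=-6M_e(q,r)&&\text{for a corner step},\\
D_e(V_1+\lambda)&=-6M_e(q,r)&&\text{for a line step}.
\end{aligned}
\end{equation}

To construct $\lambda$, consider the set $X$ of integer triples with $p\le q\le r\le p+2n$. Equation~\eqref{eq:lambda} and its cyclic images prescribe the increment of $\lambda$ along every unit edge of $X$. These increments are consistent around every unit square. For two corner steps, consistency requires $D_eD_f(W_1-W_2-6v_3)=0$, by~\eqref{eq:key}. For a corner step $e$ and a line step $f$, it requires $D_eD_f(W_1-V_2)=0$. Both conditions hold because
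\begin{equation*}
W_1-W_2-6v_3=3w_1+3w_2-2S,\qquad W_1-V_2=S-3w_1-3v_2 ,
\end{equation*}
and $D_e$ or $D_f$ annihilates each term on the right. The other two cases follow by exchanging $v$ and $w$. Now $X$ is closed under coordinatewise maxima, so any two increasing paths with the same endpoints differ by such squares. Every point of $X$ is reached by an increasing path from $(t,t,t)$ for all sufficiently negative $t$. Hence $\lambda$ exists on $X$.

The difference $\lambda(q,r,p+2n)-\lambda(p,q,r)$ is constant, since both terms have the same increments. Along the path from $(0,0,0)$ to $(0,0,2n)$ all $v_m$ and $w_m$ vanish, so the constant is $-6\sum_{e<f}g_{ef}$. To evaluate it, set $p=0$ and sum the equation $S=0$ over $0\le q\le r\le2n$ with weight $(-1)^{q+r}$. The terms $v_2$ and $w_2$ cancel in pairs in the sum over $q$, and $v_3$ and $w_3$ do so in the sum over $r$. Here and below, terms left without a partner vanish because two of their flags are too close. The sums of $v_1$ and $w_1$ are sums of second differences, over pairs of corner steps and pairs of line steps respectively. By~\eqref{eq:key} we obtain
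\begin{equation*}
0=\sum_{e<f}\big(D_fg_e(\cdot,0)+D_eg_f(\cdot,0)+g_{ef}\big)=\sum_{e<f}g_{ef},
\end{equation*}
as the first two terms telescope to zero. So $\lambda$ is cyclically invariant.

We can now rewrite~\eqref{eq:T} as
\begin{equation*}
12\,T_n=\sum_{p=1}^{2n}\ \sum_{p<q<r<p+2n}(-1)^{p+q+r}\Big(w_1\wedge(W_1+\lambda)+v_1\wedge(V_1+\lambda)\Big).
\end{equation*}
In the first term, we pair the values of $p$ across corner steps and use~\eqref{eq:lambda}. We then pair the values of $q$ and $r$ across line steps, on which $M_a$ is constant. By~\eqref{eq:G} and~\eqref{eq:CDD}, the result is $6G_n$. The second term is treated in the same way with the two types of step exchanged, noting that a line step ends on an odd flag. This gives
\begin{equation}\label{eq:GG}
12\,T_n=6G_n+6\widetilde G_n,\qquad \widetilde G_n=\sum_{i=1}^n\ \sum_{i<b<c\le i+n}(D_bD_c\,v_1)\wedge\widetilde M_i(b,c).
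\end{equation}

It remains to show that $\widetilde G_n=G_n$. Insert the last form of~\eqref{eq:CDD} into~\eqref{eq:G} and sum by parts:
\begin{align*}
\sum_{j=a}^{k-1}M_a(j,k)\wedge D_j\widetilde M_k(a,\cdot)&=M_a(k,k)\wedge\widetilde M_k(a,a)-\sum_{b=a+1}^{k}D_bM_a(\cdot,k)\wedge\widetilde M_k(a,b),\\
\sum_{k=j+1}^{a+n-1}M_a(j,k)\wedge D_k\widetilde M_j(\cdot,a)&=M_a(j,j)\wedge\widetilde M_j(a,a)-\sum_{c=j+1}^{a+n-1}D_cM_a(j,\cdot)\wedge\widetilde M_j(c,a).
\end{align*}
At the lower limits we used $M_a(a,k)=\widetilde M_j(j{+}1,a)=0$. At the upper limits we used $\widetilde M_k(a,k)=\widetilde M_k(a,a)$ and $M_a(j,a{-}1)=M_a(j,j)$. The boundary terms cancel when we sum over the remaining line and subtract. After relabelling, we are left with
\begin{equation*}
G_n=\sum_{i=1}^n\ \sum_{i<b<c\le i+n}\big(D_bM_c(i,\cdot)-D_cM_b(\cdot,i)\big)\wedge\widetilde M_i(b,c),
\end{equation*}
which is $\widetilde G_n$ by~\eqref{eq:key}. Equation~\eqref{eq:GG} then shows that
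\begin{equation}\label{eq:TG}
T_n=G_n\qquad\text{for all }n\ge6 .
\end{equation}

\subsection{Beyond Thirteen Particles}\label{sec:induction}

By~\eqref{eq:TG} and the check in~\cite{GS}, the difference $\Delta_n=\delta_{2,2}(\Rn)-T_n$ vanishes for $6\le n\le13$. Let $n\ge14$, and suppose it vanishes at all lower multiplicities.

We recall how $\Rn$ arises from the Wilson loop, as described in sections 3.2 and 4.6 of~\cite{ABHKST}. The two-loop term in the logarithm of the Wilson loop is a sum of diagrams, each of which depends only on the edges to which it is attached. All but the factorized cross diagrams attach to at most three edges. A factorized cross is a product of two finite one-loop diagrams, each of weight two. The remainder function is obtained by subtracting a constant and a multiple of the one-loop term, whose diagrams attach to two edges. With the infinity twistor held fixed, each edge depends on three consecutive twistors.

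Choose four corners $m_1,\dots,m_4$ at mutual distance at least three, and let $t_s$ replace $Z_{m_s}$ by an independent twistor $Z'_s$. No edge depends on more than one of these corners. The operator $\prod_{s=1}^4(1-t_s)$ therefore annihilates every diagram except the factorized crosses, and so it turns $\Rn$ into a sum of products. It also annihilates each term of $T_n$, because a flag likewise depends on three consecutive twistors. Thus
\begin{equation}\label{eq:fourth}
\prod_{s=1}^4(1-t_s)\,\Delta_n=0 .
\end{equation}

Now take the four limits
\begin{equation}\label{eq:collinear}
Z'_s=Z_{m_s-1}+\epsilon\,(Z_{m_s-2}+\tau Z_{m_s+1})+\epsilon'Z_{m_s+2},\qquad \epsilon'\to0\ \text{ and then }\ \epsilon\to0,
\end{equation}
one after another, with $\tau$ generic. None of them involves another chosen corner. Each is a collinear limit, in which the remainder function reduces to that of the polygon without $m_s$. The same is then true of its cobracket, since the limit acts on the symbol letter by letter. We show in appendix~\ref{app:collinear} that $T_n$ reduces in the same way. Every term of~\eqref{eq:fourth} other than $\Delta_n$ itself thus becomes a copy of $\pm\Delta_{n-l}$ with $1\le l\le4$, which is zero. This completes the induction, and we conclude that
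\begin{equation}
\delta_{2,2}\big(\Rn\big)=T_n=G_n\qquad\text{for all }n\ge6 .
\end{equation}
This establishes both~\eqref{eq:mainA3} and the conjecture of~\cite{GS}.

\section{Subalgebra Constructibility and \pdfeq{\Rn}}\label{sec:construct}

\subsection{The \pdfeq{A_3} Constructibility of \pdfeq{\Rn}}

The sum~\eqref{eq:mainA3} has $\frac23n(n-5)(2n-11)$ terms, or 28, 80 and 168 terms for $n=7,8,9$. By~\eqref{eq:letters}, each of its subalgebras involves only letters of $\Rn$. Expanding each hexagon into pentagons also gives an explicit $A_2$ decomposition for every $n$.

This decomposition is not unique in general. Take three lines whose gaps $j-i$, $k-j$ and $i+n-k$ are all at least three, so that~\eqref{eq:dodecagon} has twelve vertices. Split them into the six pairs $\{i,\overline{i{+}1}\}$, $\{i{+}1,\bar i\}$ and their analogues for $j$ and $k$. The 64 hexagons $h$ that contain one vertex from each pair satisfy
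\begin{equation}\label{eq:relation}
\sum_h(-1)^{\#\text{ barred vertices of }h}\,\fa(h)=0,
\end{equation}
because each of their pentagons occurs twice, with opposite signs. No hexagon contains both members of a pair, so all 64 involve only letters of $\Rn$.

The relation~\eqref{eq:relation} is preserved by parity, which acts as the half-turn of~\eqref{eq:dodecagon}. For $n\le11$ two of the gaps are equal. The relation is then odd under a reflection and drops out of any dihedrally symmetric sum. For $n\ge12$ we can instead choose the gaps $3$, $4$ and $n-7$. This triple of lines has $2n$ distinct dihedral images. The hexagon $(i,\bar j,k,\bar i,j,\bar k)$ occurs in only one of the corresponding relations, since its three letters of the last type in~\eqref{eq:letters} determine the lines. The dihedral sum of~\eqref{eq:relation} is therefore a nontrivial relation, and any multiple of it can be added to~\eqref{eq:mainA3}. Uniqueness thus fails for all $n\ge12$, even if we require dihedral symmetry, parity and the alphabet of $\Rn$.

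\subsection{The \pdfeq{A_5} Constructibility of \pdfeq{\Rn}}

Group the terms of~\eqref{eq:mainA3} according to the three lines of their flags. Each group lives on one polygon~\eqref{eq:dodecagon}, and its flags are diameters of that polygon. Any four distinct diameters span an octagon, and hence an $A_5$ subalgebra of $\Gr(4,n)$. We set $\fa$ to zero when two of its diameters coincide, which accounts for the triples that are not separated. The function~\eqref{eq:A5def} then also vanishes when two cyclically consecutive diameters coincide.

Sum over $q\in\{2j,2j+1\}$ and $r\in\{2k,2k+1\}$ with sign $(-1)^{q+r}$. The terms of~\eqref{eq:A5def} that omit $q$ or $r$ cancel in pairs, leaving
\begin{equation}
\sum_{q,r}(-1)^{q+r}\fA(2i,2i+1,q,r)=-\frac12\sum_{p=2i}^{2i+1}\sum_{q,r}(-1)^{p+q+r}\fa(p,q,r).
\end{equation}
This proves~\eqref{eq:mainA5}. For $n=7$ there are seven triples of skew lines, each contributing one octagon with coefficient $\pm\frac1{20}$, as in~\cite{GM1}. For $n\ge9$, some octagons involve letters $\ket{i\,(i{+}1\,i{+}2)(j\,j{+}1)(k\,k{+}1)}$ that do not occur in $\Rn$. They appear only in the hexagons that cancel. A search restricted to the alphabet of $\Rn$ would therefore miss this decomposition.

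\subsection{A \pdfeq{D_4} Decomposition of \pdfeq{\Rn}}

We can instead group the terms of~\eqref{eq:mainA3} by their three corners. Each group then lives on one of the punctured polygons of section~\ref{sec:typeD}. On a punctured square with vertices $y_1,\dots,y_4$, define
\begin{equation}
f_{D_4}(y_1,y_2,y_3,y_4)=\sum_{m=1}^4(-1)^{m-1}\fa(\text{omit }y_m),
\end{equation}
with the same convention for coincident vertices. The cancellation just used now gives
\begin{equation}
\Rn=\frac1{40}\sum_{1\le a<b<c\le n}\ \sum_{q=2b-1}^{2b}\ \sum_{r=2c-1}^{2c}(-1)^{q+r}f_{D_4}(2a-1,2a,q,r)+\dots,
\end{equation}
where $a,b,c$ are pairwise nonadjacent mod $n$. For $n=7$ this sum has seven terms. It does not conflict with the absence of a $D_4$ decomposition reported in~\cite{GM1}, where functions were required to respect the full automorphism group. The function $f_{D_4}$ respects rotations and reflections of the punctured square up to sign, but we have not imposed triality.

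\section{Conclusion}

At every multiplicity, the nonclassical part of the two-loop MHV remainder function is an alternating sum of one $A_3$ function over triples of flags. Grouping the flags by their lines gives the nested decomposition $A_3\subset A_5\subset A_9$, while grouping them by their corners gives $A_3\subset D_4\subset D_6$. The outer algebras shrink when the lines or corners are close together. At seven points they shrink to $A_5$ and $D_4$, which explains the form of the $A_5$ decomposition found in~\cite{GM1}.

We have not extended the seven-particle $D_5$ and $A_4$ decompositions, and we do not know whether they exist for all $n$. Nor have we determined the classical terms in~\eqref{eq:mainA3}. Finally, three corners of the twistor polygon are three edges of the Wilson loop. It would be interesting to obtain the corresponding group of terms directly from the diagrams attached to those edges, since this would remove the need for low-multiplicity input in section~\ref{sec:induction}.

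\appendix

\section{The Collinear Limit of the Sum over Flags}\label{app:collinear}

We show here that $T_n\to T_{n-1}$ in the limit~\eqref{eq:collinear}. Shift labels so that the moving corner is $Z_1\to Z_0$. The planes $\bar0$ and $\bar1$ both tend to $P=(Z_{-1}Z_0Z_2)$. The flags $F_0$ and $F_1$ tend to the same flag $(Z_0,L_\tau,P)$, where $L_\tau$ joins $Z_0$ to $Z_{-1}+\tau Z_2$. The other flags tend to those of the $(n-1)$-gon. Among pairs $(p,q)$ at distance at least four, only the following lose general position:
\begin{equation}\label{eq:pairs}
(-3,1),\ (-3,2),\ (-1,4),\ (0,4);\qquad (-2,2),\ (-2,3),\ (-1,3).
\end{equation}

Consider first a separated triple that contains none of these pairs. Its limiting lines are pairwise skew. Its six limiting transversals are distinct for generic $\tau$, since none of the coincidence conditions listed in section~\ref{sec:typeA} holds identically. Its contribution therefore depends only on the limiting flags. The terms that contain $F_0$ cancel those that contain $F_1$, because in both cases the other two flags range from $5$ to $2n-4$. The remaining terms add up to $T_{n-1}$.

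It remains to show that a separated triple containing one of the pairs~\eqref{eq:pairs} contributes nothing. Suppose that, in some projective coordinate, two or three vertices of a pentagon tend to a common point while the others stay away from it. Then three of its five cross ratios tend to $0$, $-1$ or $\infty$. The other two elements of $\text{B}_2$ become opposite by the five-term identity, so~\eqref{eq:A2} tends to zero. We check that this happens for all six pentagons of~\eqref{eq:hexagon}. Let $a,b$ be the corners of the pair, and let $c$ and $L_k$ belong to the third flag.

For the first four pairs in~\eqref{eq:pairs}, the lines stay skew, while the point of each of the two flags falls into the plane of the other. So $a$ collides with $\bar b$, and $\bar a$ with $b$. The two collision points differ from each other and from $c$ and $\bar c$. Every pentagon contains one of the colliding pairs.

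For the last three pairs, the lines $L_{-1}$ and $L_1$ come to lie in $P$ and to meet at $Z_0$. Parametrize the transversals by their intersection with $L_k$. Then $a$, $b$ and $\bar c$ tend to $L_k\cap P$, as do $\bar a$ if $p=-1$ and $\bar b$ if $q=2$. The remaining vertices stay away from this point. They are
\begin{equation*}
\{\bar a,c\}\ \text{ for }(-2,2),\qquad \{\bar a,\bar b,c\}\ \text{ for }(-2,3),\qquad \{\bar b,c\}\ \text{ for }(-1,3).
\end{equation*}
The middle case splits the hexagon three against three, so all six pentagons degenerate. For the other two, also parametrize the transversals by the planes they span with $L_k$. This dual description exchanges barred and unbarred vertices. All of them tend to the plane $(L_kZ_0)$, except for $\{a,\bar c\}$ in the first case and $\{b,\bar c\}$ in the last. In each case we have found two disjoint pairs of vertices that separate from the rest, and every pentagon contains one of them. This completes the proof.

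\end{document}
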